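\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{cap}
\renewcommand{\Re}{\operatorname{Re}}
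\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Critical measures in space, surfaces of minimal capacity,\\ and weak limits of Coulomb equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the electrostatic problem of Stieltjes in $\R^3$: a large number of equal charges move freely under Coulomb's law, repelled by a fixed charge that is spread along a knot or a link. Every equilibrium of this system is unstable. We prove that any measure with the $S$-property on a smooth surface spanning the link is a limit of exact equilibria, with a polynomial rate of convergence. In particular, this holds for the equilibrium measure of the surface of minimal capacity of Evans and Caffarelli, the analogue in space of Chebotarev's continuum, whenever that surface is smooth. For an arbitrary link the same measure is obtained after adding finitely many fixed charges of vanishing relative size.

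The differential equation that governs the planar problem has no counterpart here. It is replaced by a minimax construction and by a virial identity, which turns the saddle point into a minimizer of a convex anisotropic energy.
\end{abstract}

\tableofcontents

\section{The electrostatic problem of Stieltjes}

Fix positive charges $\rho_k/2$ at points $a_0,\dots,a_p$ of the complex plane, and let $n$ unit charges move freely, the force being inversely proportional to the distance. They are at rest at $\zeta_1,\dots,\zeta_n$ when
\begin{equation}\label{planar}
\sum_{j\ne i}\frac1{\zeta_i-\zeta_j}+\sum_{k=0}^p\frac{\rho_k/2}{\zeta_i-a_k}=0,\qquad i=1,\dots,n,
\end{equation}
that is, when $\prod(z-\zeta_i)$ solves a generalized Lam\'e equation. By a theorem of Heine there are at most $\binom{n+p-1}{n}$ such configurations. For real $a_k$, Stieltjes \cite{St} found all of them by prescribing the number of charges in each interval and minimizing the energy on the line. Their limit distributions were determined by Mart\'{\i}nez-Finkelshtein and Saff \cite{MS}.

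For complex $a_k$ there is no line on which to minimize. Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR} showed that the weak limits of solutions of \eqref{planar} are \emph{critical measures}. These live on analytic arcs, and their potential is constant on each arc and has equal normal derivatives on its two sides. The latter is the $S$-property of Stahl \cite{Stahl} and Gonchar--Rakhmanov \cite{GR}. The basic example is the equilibrium measure of Chebotarev's continuum, the connected set of least capacity that contains all the $a_k$. The converse statement, that every positive critical measure is such a limit, is announced in \cite{MR} as lying beyond the variational methods used there. The planar problem was pursued in \cite{MR2} through the differential equation.

The same questions can be asked for the physical law of interaction. The points $a_k$ have codimension two, so in $\R^3$ their role passes to a closed curve, or a finite union $\A$ of closed curves, carrying a positive charge $\sigma$. We call $\A$ the \emph{wire}. The equations become
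\begin{equation}\label{space}
\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^3}+\int_\A\frac{x_i-y}{|x_i-y|^3}\,d\sigma(y)=0,\qquad i=1,\dots,n.
\end{equation}
If the wire lies in a plane, we can minimize within that plane, as Stieltjes did on the line. Otherwise neither symmetry nor complex analysis is available.

The continuous side of the problem has a long history. Evans \cite{Ev} constructed a surface of minimal capacity spanning a space curve as the nodal set of a two-valued harmonic function, and Caffarelli \cite{Ca} treated knotted curves; see \cite{Do,NRS} for recent developments. To our knowledge these surfaces have not been connected with \eqref{space}. The mean field theory of Coulomb systems, as in \cite{RS}, is concerned with minimizers and Gibbs states. General results on saddle points under $\Gamma$-convergence \cite{JS} give convergence of critical values, but do not locate the critical points. Equilibria concentrated on curves in planar models with confinement are studied in \cite{GH}.

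Our aim is to prove the converse statement in space. Theorem~\ref{main} says that \emph{every measure with the $S$-property on a smooth surface bounded by the wire is a limit of exact equilibria}. An additional harmonic external field is allowed. The application to surfaces of minimal capacity, for an arbitrary knot or link, is Theorem~\ref{plateau}.

Definitions and the main statement are given in Section~\ref{sec:def}, and Section~\ref{sec:traj} describes the lines of force near the surface. In Section~\ref{sec:saddle} we show that moving charge along these lines cannot increase the energy. This yields discrete saddle points for an energy modified away from the surface. The linking of a product of curves that is used there is familiar from the theory of point vortices, see \cite{DE}.

The main difficulty is to find out where these saddle points are, and it is resolved in Section~\ref{sec:limit}. We subtract from the energy its derivative along a suitable vector field. This does not change its value at a critical point, but it produces a convex functional that is minimized by the given measure. For a flat surface the new kernel is $|x|^{-1}+x_3^2|x|^{-3}$. Its positive definiteness was exploited in \cite{CMM}, following the work \cite{MRS} on dislocations; here we need a version with variable coefficients, adapted to a curved surface with boundary. Surfaces of minimal capacity and the limits of the method are discussed in Section~\ref{sec:cap}.

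\section{Discrete and continuous critical measures}\label{sec:def}

\subsection{Discrete critical measures}

Throughout, $\A\subset\R^3$ is a nonempty compact $C^\infty$ one-dimensional submanifold without boundary, and $r(x)=\dist(x,\A)$. We write
$$
K(x,y)=\frac1{|x-y|},\qquad U^\mu(x)=\int K(x,y)\,d\mu(y),\qquad E(\mu)=\int U^\mu d\mu,
$$
and $E_\varphi(\mu)=E(\mu)+2\int\varphi\,d\mu$. The fixed charge $\sigma$ has a positive continuous density with respect to arc length on $\A$. Thus
\begin{equation}\label{wire}
U^\sigma\to+\infty\ \text{ as } r\to0,\qquad 0\le U^\sigma\le C\log(2+1/r),\qquad|\nabla U^\sigma|\le C/r .
\end{equation}
Let $\varphi$ be harmonic in an open set. The energy of a configuration $X=(x_1,\dots,x_n)$ of distinct points of this set, none of them on $\A$, is
$$
\EE_\varphi(X)=\sum_{i\ne j}\frac1{|x_i-x_j|}+2\sum_{i=1}^n\bigl(U^\sigma+n\varphi\bigr)(x_i).
$$

\begin{definition}
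We call $X$ an \emph{equilibrium}, and $\sum\delta_{x_i}$ a \emph{discrete critical measure}, if $\nabla\EE_\varphi(X)=0$.
\end{definition}

For $\varphi\equiv0$ this is \eqref{space}. The energy is harmonic in each $x_i$, so equilibria cannot be found by minimization.

\subsection{Continuous critical measures}

As the definition we take the conditions on the potential that describe critical measures in the plane \cite[Section 5]{MR}.

\begin{definition}\label{regular}
A probability measure $\mu$ is a \emph{regular $(\A,\varphi)$-critical measure} if:
\begin{enumerate}
\item[(a)] its support $\Gamma$ is a compact embedded $C^\infty$ surface with boundary $\A$, each of its components $\Gamma_1,\dots,\Gamma_k$ has nonempty boundary, and $\varphi$ is harmonic near $\Gamma$;
\item[(b)] the total potential $u=U^\mu+\varphi$ is continuous near $\Gamma$, equals a constant $\ell_j$ on $\Gamma_j$, and is smaller than $\ell_j$ at the other points of a neighborhood of $\Gamma_j$;
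\item[(c)] the $S$-property holds: $\partial u/\partial n_+=\partial u/\partial n_-$ on $\Gamma\setminus\A$, where $n_\pm$ are the two unit normals.
\end{enumerate}
\end{definition}

The surface need not be orientable, and the constants $\ell_j$ may differ. We put $m_j=\mu(\Gamma_j)$.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\mu$ be a regular $(\A,\varphi)$-critical measure and let $0<\alpha\le1/4$. There are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, and the integers $n_1,\dots,n_k$ satisfy
\begin{equation}\label{occup}
n_1+\dots+n_k=n,\qquad |n_j/n-m_j|\le n^{-\alpha},
\end{equation}
then there exists an equilibrium $X=(x_1,\dots,x_n)$ such that
\begin{enumerate}
\item[(i)] for each $j$, exactly $n_j$ of its points lie within distance $n^{-c}$ of $\Gamma_j$;
\item[(ii)] $\bigl|\frac1n\sum_i f(x_i)-\int f\,d\mu\bigr|\le n^{-c}$ for every $1$-Lipschitz function $f$;
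\item[(iii)] $|n^{-2}\EE_\varphi(X)-E_\varphi(\mu)|\le n^{-c}$.
\end{enumerate}
\end{theorem}

Different vectors $(n_1,\dots,n_k)$ give different equilibria, and $\alpha$ is arbitrarily small. So we obtain a lower bound with the same exponent as in the count of Heine and Stieltjes for $k$ intervals.

\begin{corollary}
If there is a regular $(\A,\varphi)$-critical measure whose support has $k$ components, then there are at least $n^{k-1-o(1)}$ discrete critical measures of mass $n$.
\end{corollary}

The proof of the theorem occupies Sections~\ref{sec:traj}--\ref{sec:limit}. There $n$ is large and \eqref{occup} holds. Positive constants $C,c$ depend only on $\A,\sigma,\varphi,\mu,\alpha$, and $\eps_n$ denotes a quantity of the form $Cn^{-c}$; all of them may change from line to line.

We fix a smooth radial probability density $\varrho$ supported in the unit ball and put $\varrho_\eta(x)=\eta^{-3}\varrho(x/\eta)$. For a measure $\omega$ we write $\omega_\eta=\omega*\varrho_\eta$, and for a kernel $L(x,y)$ we write $L_\eta$ for its convolution with $\varrho_\eta$ in both variables. By superharmonicity and the mean value property,
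\begin{equation}\label{moll}
0\le K_\eta\le\min(K,C/\eta),\qquad|\nabla K_\eta|\le C/\eta^2,\qquad K_\eta=K\ \text{ if }|x-y|\ge2\eta .
\end{equation}

\section{Trajectories near a surface with the $S$-property}\label{sec:traj}

\subsection{The two-sheeted covering}

Near a point of $\A$ let $t$ be arc length, and let $\zeta\in\mathbb C$ be the normal coordinate with respect to a parallel orthonormal frame. The Euclidean metric is $|d\zeta|^2+J^2dt^2$, where $J$ is smooth and $J=1$ on $\A$. On a two-sheeted covering branched along $\A$ we use the coordinates $(\xi,t)$, where $\xi=\xi_1+i\xi_2$ and $\xi^2=\zeta$. They define its smooth structure. In these coordinates $dx=4|\xi|^2J\,d\xi_1d\xi_2\,dt$, and
\begin{equation}\label{grushin}
\LL f:=4|\xi|^2J\,\Delta f=\dv_\xi(J\nabla_\xi f)+4|\xi|^2\,\partial_t(J^{-1}\partial_tf).
\end{equation}

\begin{lemma}\label{hypo}
Let $f$ be bounded, and smooth for $\xi\ne0$. If $\LL f$ extends smoothly to $\xi=0$, then so does $f$. Moreover, if smooth functions $f_m$ tend to $0$ uniformly and $\LL f_m\to0$ in $C^\infty_{\rm loc}$, then $f_m\to0$ in $C^\infty_{\rm loc}$.
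\end{lemma}

\begin{proof}
Cut-off functions that depend on $\log|\xi|/\log\epsilon$ have their first and second derivatives tending to zero in $L^1$ as $\epsilon\to0$. Since $f$ is bounded, the equation for $f$ therefore holds across $\xi=0$ in the sense of distributions.

H\"ormander's theorem \cite{Ho} states that an operator $\sum X_i^2+X_0$ with smooth real vector fields is hypoelliptic if these fields and their iterated brackets span the tangent space at every point. The operator $\LL$ has this form with $X_{1,2}=J^{1/2}\partial_{\xi_{1,2}}$ and $X_{3,4}=2J^{-1/2}\xi_{1,2}\partial_t$, and $X_1$, $X_2$, $[X_1,X_3]$ span at $\xi=0$. So $f$ is smooth. The last assertion follows from the open mapping theorem, because the Fr\'echet space $\{f\in C^0:\LL f\in C^\infty\}$ coincides with $C^\infty$.
\end{proof}

Let $\UU$ be the union of small disjoint neighborhoods $\UU_j$ of the surfaces $\Gamma_j$, and put
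$$
s=\ell_j-u\ \text{ in }\UU_j,\qquad g=|\nabla s| .
$$
Thus $s=0$ on $\Gamma$, and $s$ is positive and harmonic in $\UU\setminus\Gamma$. Glue two copies of $\UU\setminus\Gamma$ crosswise along $\Gamma$. This gives a covering $\pi:\wh\UU\to\UU$ branched along $\A$, with an involution $\iota$. Let $w=s$ on the first copy and $w=-s$ on the second, and let $\wh\Gamma=\pi^{-1}(\Gamma)=\{w=0\}$. By the $S$-property, $w$ is harmonic away from $\A$.

\begin{lemma}\label{smooth}
The function $w$ is smooth on $\wh\UU$, and $dw\ne0$ on $\wh\Gamma$.
\end{lemma}

\begin{proof}
Smoothness follows from Lemma~\ref{hypo}. Near $\A$ the surface $\Gamma$ is given by $\zeta=\lambda e^{i\theta(\lambda,t)}$, $\lambda\ge0$, with smooth $\theta$. So $\wh\Gamma$ is the smooth surface $\xi=\lambda e^{i\theta(\lambda^2,t)/2}$, $\lambda\in\R$, and $w>0$ on one side of it. At points of $\A$ its normal lies in the $\xi$-plane, so the principal symbol of $\LL$ does not vanish in the normal direction. This is all that the exponential barrier in Hopf's boundary point lemma requires. Hence $dw\ne0$ there, as well as at the other points of $\wh\Gamma$.
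\end{proof}

In particular, after shrinking $\UU$, the function $s$ is H\"older continuous with exponent $1/2$, and
\begin{equation}\label{sizes}
c\,r^{-1/2}\le g\le Cr^{-1/2},\qquad s\le Cr^{1/2},\qquad|\nabla^2s|\le Cr^{-3/2}\qquad\text{in }\UU\setminus\Gamma .
\end{equation}
The measure $\mu$ has a bounded potential, so it does not charge $\A$. Since $\Delta s=4\pi\mu$, we have
\begin{equation}\label{growth}
d\mu=\frac{g}{2\pi}\,dS\ \text{ on }\Gamma,\qquad\mu(B(x,R))\le CR^{3/2}.
\end{equation}

\subsection{Lines of force}

The field $Y=\nabla w/|\nabla w|^2$ and the density $|\nabla w|^2dx$ are smooth and do not vanish near $\wh\Gamma$, including the points of $\A$. Indeed, with $\Theta=|\nabla_\xi w|^2+4|\xi|^2J^{-2}w_t^2>0$,
$$
Y=\Theta^{-1}\bigl(\nabla_\xi w+4|\xi|^2J^{-2}w_t\,\partial_t\bigr),\qquad|\nabla w|^2dx=\Theta J\,d\xi_1d\xi_2\,dt .
$$
Since $Yw=1$, the flow of $Y$ identifies a neighborhood of $\wh\Gamma$ with $\wh\Gamma\times(-\delta_0,\delta_0)$, the second coordinate being $w$. We take this neighborhood as $\wh\UU$, and denote by $\gamma_y(\tau)\in\UU$ the projection of the point $(y,\tau)$. The curves $\gamma_y$ are the lines of force; they correspond to the orthogonal trajectories of a quadratic differential. We have
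$$
s(\gamma_y(\tau))=|\tau|,\qquad\gamma_{\iota y}(\tau)=\gamma_y(-\tau),\qquad|\gamma_y'(\tau)|=1/g\le C .
$$

The flow preserves $|\nabla w|^2dx$, because $w$ is harmonic. Hence
\begin{equation}\label{flux}
\frac1{4\pi}\,g^2dx=d\wh\mu(y)\,d\tau ,
\end{equation}
where $\wh\mu$ is a smooth, positive, $\iota$-invariant density on $\wh\Gamma$. Its image on a level surface $\{s=\tau\}$, $\tau>0$, is $g\,dS/4\pi$, and $\pi_*\wh\mu=\mu$ by \eqref{growth}. We fix a Borel set $F\subset\wh\Gamma\setminus\A$ that contains one point of each pair $\{y,\iota y\}$. Up to null sets, $\UU$ is parametrized bijectively by $\wh\Gamma\times(0,\delta_0)$, and also by $F\times(-\delta_0,\delta_0)$.

Two more facts will be used. First, $\wh\Gamma_j=\pi^{-1}(\Gamma_j)$ is \emph{connected}, since $\Gamma_j$ is connected and contains branch points. Second, the projection
$$
p:\UU\to\Gamma,\qquad p(\gamma_y(\tau))=\pi(y),
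$$
is \emph{Lipschitz} on compact sets. Indeed, $p\circ\pi$ is smooth and even in $\xi$, so its $\xi$-gradient is $O(|\xi|)$ and its $\zeta$-gradient is bounded.

\subsection{Stretching along the lines of force}

For $0<9\delta<\delta_0$ define
\begin{equation}\label{defh}
h=\chi(s)\,\frac{\nabla s}{g^2},\qquad\chi(s)=\min\Bigl(s,\ \frac{(9\delta-s)_+}2\Bigr),
\end{equation}
and put $h=0$ on $\Gamma$ and outside $\UU$. On $\{s<3\delta\}$ this is the projection of $wY$; it is smooth there away from $\A$, and $h\cdot\nabla s=s$. Let $S$ be the symmetric part of $\nabla h$, let $P$ be the orthogonal projection onto the tangent plane of the level surface of $s$, and let
$$
M=(1+\dv h)I-2S .
$$

\begin{lemma}\label{field}
If $\delta$ is small enough, then $h$ is Lipschitz on $\R^3$, and almost everywhere
$$
S\ge-\tfrac34I,\qquad M\ge0,\qquad\text{and}\qquad M\ge P\ \text{ on }\{s<3\delta\}.
$$
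\end{lemma}

\begin{proof}
Let $e=\nabla s/g$ and $\mathsf B=\chi(s)g^{-2}P(\nabla^2s)P$. Differentiation gives
$$
S=\chi'\,e\otimes e+\chi g^{-2}\bigl(P(\nabla^2s)P-(e\cdot\nabla^2s\,e)\,e\otimes e\bigr)=(\chi'+\tr\mathsf B)\,e\otimes e+\mathsf B,
$$
where we used $\Delta s=0$. Let $\kappa_1,\kappa_2$ be the eigenvalues of $\mathsf B$ on the tangent plane. Then $\dv h=\chi'+2\kappa_1+2\kappa_2$, and the eigenvalues of $M$ are
\begin{equation}\label{eigen}
1-\chi'\ \text{ in the direction }e,\qquad 1+\chi'+2\kappa_2,\quad1+\chi'+2\kappa_1\ \text{ on the tangent plane.}
\end{equation}
Now $h$ is continuous, $-1/2\le\chi'\le1$ and $0\le\chi(s)\le s$. So it suffices to show that $\mathsf B_0=sg^{-2}P(\nabla^2s)P$ is bounded, and that $\mathsf B_0\ge-\frac18I$ where $s$ is small.

At a fixed distance from $\A$ we have $\mathsf B_0=O(s)$. Let $a\in\A$. By Lemma~\ref{smooth}, as $\lambda\to0$ the two-valued functions $\lambda^{-1/2}w(a+\lambda x)$ converge, after a rotation, to a nonzero multiple of $\Re\sqrt\zeta$. The convergence is in $C^2$ on compact sets off the axis, and is uniform in $a$. The matrix $\mathsf B_0$ is invariant under this rescaling. For $s=\Re\sqrt\zeta$ it is bounded, and it is nonnegative because $s^2=(|\zeta|+\Re\zeta)/2$ is convex and $P\nabla^2(s^2)P=2sP(\nabla^2s)P$. This proves the claim.
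\end{proof}

From now on $\delta$ is fixed. By Lemma~\ref{field}, the kernel
\begin{equation}\label{kernel}
\wt K(x,y)=\frac1{|x-y|}+\frac{(h(x)-h(y))\cdot(x-y)}{|x-y|^3}
\end{equation}
satisfies
\begin{equation}\label{kbounds}
\tfrac14K\le\wt K\le CK,\qquad|\nabla\wt K|\le CK^2 .
\end{equation}

\begin{lemma}\label{calib}
\emph{(i)} If $\omega$ is a smooth compactly supported signed density and $v=U^\omega$, then
$$
\iint\wt K\,d\omega\,d\omega=\frac1{4\pi}\int\nabla v\cdot M\nabla v\,dx\ \ge\ \frac1{4\pi}\int_{\{s<3\delta\}}|P\nabla v|^2dx .
$$
\emph{(ii)} For $x\in\UU_j$ with $s(x)<3\delta$,
$$
\int\wt K(x,y)\,d\mu(y)+(\varphi-h\cdot\nabla\varphi)(x)=\ell_j .
$$
\end{lemma}

\begin{proof}
The first term of \eqref{kernel} contributes $\frac1{4\pi}\int|\nabla v|^2$ to the double integral. The second contributes
$$
-2\int h\cdot\nabla v\,d\omega=\frac1{2\pi}\int(h\cdot\nabla v)\,\Delta v\,dx=\frac1{4\pi}\int\bigl(|\nabla v|^2\dv h-2\nabla v\cdot S\nabla v\bigr)dx .
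$$
This gives (i). Since $h=0$ on $\Gamma$, the left side of (ii) equals $u-h\cdot\nabla u=\ell_j-s+s$.
\end{proof}

\section{Critical measures as saddle points}\label{sec:saddle}

\subsection{Displacement along the lines of force}

By condition (b), $\mu$ minimizes $E_\varphi$ among the measures on $\Gamma$ with masses $m_j$. In the transversal direction it is a maximizer, and this is true for finite and discontinuous displacements.

\begin{lemma}\label{thomson}
Let $T:F\to[-2\delta,2\delta]$ be a Borel function, and let $\mu_T$ be the image of $2\wh\mu|_F$ under $y\mapsto\gamma_y(T(y))$. Then $E_\varphi(\mu_T)\le E_\varphi(\mu)$.
\end{lemma}

\begin{proof}
The measure $\mu_T$ has finite energy, since $p$ is Lipschitz and $p_*\mu_T=\mu$. Put $\omega=\mu_T-\mu$. For smooth $f$,
$$
\int f\,d\omega=2\int_F\int_0^{T(y)}\frac{d}{d\tau}f(\gamma_y(\tau))\,d\tau\,d\wh\mu(y),
$$
and the integrand is at most $|\nabla f|/g$ in absolute value. By the Cauchy--Schwarz inequality and \eqref{flux},
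$$
\Bigl(\int f\,d\omega\Bigr)^2\le4\int_F|T|\,d\wh\mu\cdot\frac1{4\pi}\int|\nabla f|^2dx=2\int s\,d\mu_T\cdot\frac1{4\pi}\int|\nabla f|^2dx .
$$
For $f=U^{\omega_\eta}*\varrho_\eta$ we have $\int f\,d\omega=E(\omega_\eta)$ and $\int|\nabla f|^2\le4\pi E(\omega_\eta)$. Letting $\eta\to0$ we obtain $E(\omega)\le2\int s\,d\mu_T$. It remains to observe that
$$
E_\varphi(\mu_T)-E_\varphi(\mu)=E(\omega)+2\int u\,d\omega=E(\omega)-2\int s\,d\mu_T .\qedhere
$$
\end{proof}

\begin{lemma}\label{cube}
There are points $y_1,\dots,y_n\in F$, with $n_j$ of them in $\wh\Gamma_j$, such that for all $\tau\in[-2\delta,2\delta]^n$ the configuration $D(\tau)=(\gamma_{y_1}(\tau_1),\dots,\gamma_{y_n}(\tau_n))$ satisfies
$$
n^{-2}\EE_\varphi(D(\tau))\le E_\varphi(\mu)+\eps_n .
$$
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $\wh\Gamma$. Split $F\cap\wh\Gamma_j$ into $O(n^{1/2})$ Borel sets of diameter at most $n^{-1/4}$. Cut from each of them as many cells of $\wh\mu$-measure $m_j/(2n_j)$ as possible, and assemble the leftovers into $O(n^{1/2})$ further cells of that measure. This gives a partition $F=F_1\cup\dots\cup F_n$ with $\sum\diam F_i\le Cn^{3/4}$.

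Choose $y_i\in F_i$ independently, with distribution proportional to $\wh\mu$. By \eqref{growth} and \eqref{sizes},
\begin{equation}\label{random}
\frac1{n^2}\sum_{i\ne j}|\pi(y_i)-\pi(y_j)|^{-5/4}+\frac1n\sum_i\log\Bigl(2+\frac1{r(\pi(y_i))}\Bigr)\le C
\end{equation}
in expectation, and we fix a choice for which \eqref{random} holds. Let $x_i=\gamma_{y_i}(\tau_i)$ and $\nu=\frac1n\sum\delta_{x_i}$. Since $p$ is Lipschitz and fixes $\A$, the bound \eqref{random} remains true with $x_i$ in place of $\pi(y_i)$. Hence, by \eqref{wire} and \eqref{moll},
$$
n^{-2}\EE_\varphi(D(\tau))\le\iint K_\eta\,d\nu\,d\nu+2\int\varphi\,d\nu+C\eta^{1/4}+C/n .
$$
Let $T=\tau_i$ on $F_i$. By \eqref{occup} and the bound on the diameters, $|\int f\,d(\nu-\mu_T)|\le Cn^{-\alpha}$ for every $1$-Lipschitz $f$. So the right side is at most $E_\varphi(\mu_T)+Cn^{-\alpha}\eta^{-2}+C\eta^{1/4}$. Take $\eta=n^{-\alpha/3}$ and apply Lemma~\ref{thomson}.
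\end{proof}

\subsection{Discrete saddle points}

Let $\mathcal C$ be the open set of configurations of $n$ distinct points of $\{s<2\delta\}\setminus\A$, with $n_j$ of them in $\UU_j$. Fix a smooth convex function $\psi$ on $[0,2\delta)$ that vanishes on $[0,\delta]$ and tends to $+\infty$ at $2\delta$. By convexity $\psi(s)\le(s-\delta)\psi'(s)$, and so $s\psi'-\psi\ge\psi\ge0$. On $\mathcal C$ we consider the modified energy
$$
H(X)=\frac1{n^2}\,\EE_\varphi(X)-\frac2n\sum_i\psi(s(x_i)),
$$
the vector field $\mathbf h(X)=(h(x_1),\dots,h(x_n))$, and the function
\begin{equation}\label{tildeH}
\begin{split}
\wt H:=H-\mathbf h\cdot\nabla H={}&\frac1{n^2}\sum_{i\ne j}\wt K(x_i,x_j)+\frac2n\sum_i\bigl(\varphi-h\cdot\nabla\varphi+s\psi'(s)-\psi(s)\bigr)(x_i)\\
&+\frac2{n^2}\sum_i\bigl(U^\sigma-h\cdot\nabla U^\sigma\bigr)(x_i).
\end{split}
\end{equation}
The function $h\cdot\nabla U^\sigma$ is bounded, since $|h|\le Cr$. By \eqref{wire} and \eqref{kbounds}, $\wt H\to+\infty$ when two points collide, when a point approaches $\A$, and when a point approaches $\{s=2\delta\}$. In other words, \emph{the sublevel sets of $\wt H$ are compact}.

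\begin{proposition}\label{exist}
The function $H$ has a critical point $X\in\mathcal C$ with $H(X)\le E_\varphi(\mu)+\eps_n$.
\end{proposition}

\begin{proof}
Let $Q=(-2\delta,2\delta)^n$ and $b=\sup_QH\circ D$. By Lemma~\ref{cube}, $b\le E_\varphi(\mu)+\eps_n$, and $H\circ D\to-\infty$ at $\partial Q$. Let $a>-\infty$ be the infimum of $H$ over the configurations of $\mathcal C$ that lie on $\Gamma$.

Suppose that $H$ has no critical point in $\{H\le b\}$. Take $\vartheta\in C_c^\infty(\mathcal C)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $\{\wt H\le b+1\}$, and put
$$
Z=-\vartheta\,\nabla H+(1-\vartheta)\,\mathbf h .
$$
Where $H\le b$ and $\vartheta<1$ we have $\mathbf h\cdot\nabla H=H-\wt H\le-1$. Therefore $Z\cdot\nabla H\le-\vartheta|\nabla H|^2-(1-\vartheta)$ on $\{H\le b\}$, and this is bounded above by a negative number. Multiply $Z$ by a smooth function of $H$, with values in $[0,1]$, that vanishes for $H\le a-2$ and equals $1$ for $H\ge a-1$.

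The flow of this field is defined on $\{H\le b\}$ for all positive times. Indeed, $Z=\mathbf h$ outside a compact set, and $h$ is Lipschitz and vanishes on $\A$, so $|x_i-x_j|$ and $r(x_i)$ decrease at most exponentially. Thus $\EE_\varphi$ stays bounded on bounded time intervals. Since $H$ is bounded below along the orbit, $s(x_i)$ stays away from $2\delta$.

After a finite time the flow carries $D$ to a map $D^*:Q\to\{H<a\}$, and it does not move $D(\tau)$ for $\tau$ near $\partial Q$. The charges avoid $\A$, so their paths lift continuously to $\wh\UU$, starting from the points $(y_i,\tau_i)$. Let $W_i(\tau)$ be the value of $w$ at the end of the $i$th lifted path. The map $W:Q\to\R^n$ is continuous and is the identity near $\partial Q$, so it has a zero $\tau$. Then $D^*(\tau)$ lies on $\Gamma$, and $H(D^*(\tau))\ge a$. This is a contradiction.
\end{proof}

\section{Weak limit of the saddle points}\label{sec:limit}

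Let $X$ be the critical point given by Proposition~\ref{exist}, and put
$$
\nu=\frac1n\sum_i\delta_{x_i},\qquad\omega=\nu-\mu,\qquad\langle L\rangle=\iint_{x\ne y}L(x,y)\,d\omega(x)\,d\omega(y).
$$
We expand $H$ and $\wt H$ about $\mu$. Let $E_n=E_\varphi(\mu)+2\sum\ell_j(n_j/n-m_j)$. By Lemma~\ref{calib}(ii), and since $\wt K=K$ on $\Gamma\times\Gamma$,
\begin{align}
H(X)&=E_n+\langle K\rangle-2\int\bigl(s+\psi(s)\bigr)d\nu+\frac2n\int U^\sigma d\nu,\label{expH}\\
\wt H(X)&=E_n+\langle\wt K\rangle+2\int\bigl(s\psi'(s)-\psi(s)\bigr)d\nu+\frac2n\int U^\sigma d\nu+O(1/n).\label{expHt}
\end{align}
At a critical point $H=\wt H$. Hence
\begin{equation}\label{two}
\langle\wt K\rangle\le\eps_n,\qquad 2\int s\,d\nu\le\langle K\rangle-\langle\wt K\rangle+\frac Cn .
\end{equation}
We fix $\eta_0=n^{-c_0}$, where $0<c_0\le\alpha/2$ is so small that the first bound in \eqref{two} is $O(\eta_0^{1/2})$. Note that also $1/(n\eta_0)\le\eta_0^{1/2}$.

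\subsection{The energy at small distances}

The positivity in Lemma~\ref{calib} applies only to mollified measures, and $\wt K$ is not superharmonic. So we must first control the pairs of nearby charges. This is done by a hole-filling argument. Put
$$
k_\eta(d)=\frac1d-\frac1{d+\eta},\qquad G(\eta)=\frac1{n^2}\sum_{i\ne j}k_\eta(|x_i-x_j|),\qquad\QQ(\eta)=\iint\wt K\,d\omega_\eta\,d\omega_\eta\ge0 .
$$

\begin{lemma}\label{holes}
There is $\beta\in(0,1/4]$ such that $G(\eta)+\QQ(\eta)\le C\eta^\beta$ for $\eta_0\le\eta\le1$.
\end{lemma}

\begin{proof}
Write $d=|x-y|$. By \eqref{kbounds}, $0\le\wt K_\eta\le C/\eta$, and $|\wt K-\wt K_\eta|\le C\eta/d^2$ for $d\ge4\eta$. Using $\wt K\ge1/(4d)$ for $d<4\eta$, we obtain for all $d>0$
\begin{equation}\label{compare}
|\wt K-\wt K_\eta|\le Ck_\eta(d),\qquad\wt K-\wt K_\eta\ge\frac14k_\eta(d)-\frac{C\eta}{(d+\eta)^2}.
\end{equation}
Now $\QQ(\eta)=\iint\wt K_\eta\,d\omega\,d\omega$. In the difference $\langle\wt K\rangle-\QQ(\eta)$, the diagonal contributes $O(1/(n\eta))$. The terms that involve $\mu$ contribute $O(\eta^{1/2})$, because by \eqref{growth}
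\begin{equation}\label{muterm}
\sup_x\int k_\eta(|x-y|)\,d\mu(y)\le C\eta^{1/2}.
\end{equation}
To the remaining terms we apply the second inequality in \eqref{compare}. Since $\partial_\eta k_\eta=(d+\eta)^{-2}$, we deduce from \eqref{two} that
\begin{equation}\label{ode}
\QQ(\eta)+G(\eta)\le\frac1\beta\,\eta\,G'(\eta)+C\eta^{1/2},\qquad\eta_0\le\eta\le1,
\end{equation}
with a constant $\beta>0$. We may assume $\beta\le1/4$, as $G'\ge0$.

Consequently $(\eta^{-\beta}G)'\ge-C\eta^{-1/2-\beta}$, and integration gives $\eta^{-\beta}G(\eta)\le G(1)+C$. By \eqref{tildeH} and \eqref{kbounds}, $G(1)\le4\wt H(X)+C\le C$. This proves the bound for $G$. The bound for $\QQ$ follows from \eqref{ode}, since $\eta G'\le G$.
\end{proof}

We record a consequence. Let $L$ be $K$ or $\wt K$, let $\eta_0\le\eta\le1$, and let $L'$ be a kernel with $|L-L'|\le Ck_\eta(|x-y|)$ and $|L'|\le C/\eta$. Then, by Lemma~\ref{holes} and \eqref{muterm},
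\begin{equation}\label{replace}
\langle L\rangle=\iint L'\,d\omega\,d\omega+O(\eta^\beta).
\end{equation}
In particular $\langle\wt K\rangle\ge\QQ(\eta_0)-\eps_n\ge-\eps_n$. So \eqref{expHt} and \eqref{two} give
\begin{equation}\label{lower}
|H(X)-E_\varphi(\mu)|\le\eps_n,\qquad2\int s\,d\nu\le\langle K\rangle+\eps_n .
\end{equation}

\subsection{Convergence of the counting measures}

By \eqref{eigen}, the form $\QQ$ does not control derivatives along the lines of force. Thus it cannot distinguish $\mu$ from a measure that is spread over the level surfaces of $s$. Such measures are excluded by the second inequality in \eqref{lower}.

\begin{proposition}\label{conv}
We have $\int s\,d\nu\le\eps_n$, and $|\int f\,d\omega|\le\eps_n$ for every $1$-Lipschitz function $f$.
\end{proposition}

\begin{proof}
Let $v=U^{\omega_{\eta_0}}$, so that $|v|\le C/\eta_0$ and $|\nabla v|\le C/\eta_0^2$. Consider its averages over the level surfaces,
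$$
V_j(\tau)=\frac1{m_j}\int_{\wh\Gamma_j}v(\gamma_y(\tau))\,d\wh\mu(y),\qquad0\le\tau\le3\delta,
$$
and let $V=V_j(s)$ in $\UU_j\cap\{s\le3\delta\}$. By Gauss' theorem,
\begin{equation}\label{slope}
V_j'(\tau)=\frac1{4\pi m_j}\int_{\UU_j\cap\{s=\tau\}}\frac{\partial v}{\partial n}\,dS=\frac{(\mu_{\eta_0}-\nu_{\eta_0})(\UU_j\cap\{s<\tau\})}{m_j}\in[-C,1].
\end{equation}
Since $\wh\Gamma_j$ is connected, we can apply the Poincar\'e inequality on $\wh\Gamma_j$ to $y\mapsto v(\gamma_y(\tau))$. The gradient of this function is at most $C|P\nabla v|$. Integrating in $\tau$ and using \eqref{flux}, we get
$$
\int_{\{s<3\delta\}}|v-V|\,g^2dx\le C\int_{\{s<3\delta\}}|P\nabla v|\,g^2dx .
$$
By \eqref{sizes}, the region $r<\eta_0^3$ contributes at most $C\eta_0$ to the right side. On the remaining region $\int g^4dx\le C\log n$, so by Lemma~\ref{calib}(i) it contributes at most $C(\QQ(\eta_0)\log n)^{1/2}$. As $g\ge c$, Lemma~\ref{holes} shows that
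$$
\int_{\{s<3\delta\}}|v-V|\,dx\le C\eta_0^{\beta/3}.
$$

Put $\eta=\eta_0^{\beta/12}$. By \eqref{slope}, $V$ is H\"older continuous with exponent $1/2$, uniformly in $n$. Hence on $\{s\le2\delta\}$
$$
|v*\varrho_\eta-V|\le C\eta^{-3}\eta_0^{\beta/3}+C\eta^{1/2}\le\eps_n .
$$
Apply \eqref{replace} to the kernel $K*\varrho_{\eta_0}*\varrho_\eta$, and then use $V_j(s)\le V_j(0)+s$:
$$
\langle K\rangle\le\int v*\varrho_\eta\,d\omega+\eps_n\le\int V\,d\omega+\eps_n\le\int s\,d\nu+\sum_jV_j(0)\Bigl(\frac{n_j}n-m_j\Bigr)+\eps_n .
$$
The last sum is $O(n^{-\alpha}/\eta_0)$. So $\langle K\rangle\le\int s\,d\nu+\eps_n$. Comparing this with \eqref{lower}, we conclude that $\int s\,d\nu\le\eps_n$ and $\langle K\rangle\le\eps_n$.

By \eqref{replace} once more, $E(\omega_{\eta_0})\le\eps_n$. Let $f$ be $1$-Lipschitz. After subtracting a constant and cutting off far from $\UU$, we may assume that it has compact support and $\|\nabla f\|_{L^2}\le C$. Then $|\int f\,d\omega|\le CE(\omega_{\eta_0})^{1/2}+C\eta_0\le\eps_n$.
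\end{proof}

\begin{remark}
The upper bound $1$ in \eqref{slope} is the place where closed components of $\Gamma$ had to be excluded. For a closed surface the two sides must be averaged separately, and the bound becomes $2$. This reflects an actual degeneracy: for $\varphi(x)=-1/(2|x|)$, the uniform probability measure on \emph{every} sphere centered at the origin has the $S$-property.
\end{remark}

\subsection{Absence of stray charges}

So far $X$ is critical only for the modified energy, and a few of its points might lie where $\psi\ne0$. The field pushes such points away from $\Gamma$. We show that there are too few of them to hold one another back.

\begin{lemma}\label{stray}
We have $\max_is(x_i)\le\eps_n$.
\end{lemma}

\begin{proof}
Fix $c_1\in(0,1)$ such that both quantities in Proposition~\ref{conv} are at most $\epsilon=n^{-c_1}$. Put $\theta=\epsilon^{1/20}$ and $R=\theta^4$. Suppose that $s(x_1)\ge\theta$, and write
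$$
t_i=|x_i-x_1|,\qquad N(t)=\#\{i:t_i<t\},\qquad e=\nabla s(x_1)/g(x_1).
$$
By \eqref{sizes} and H\"older continuity, in the ball $B(x_1,2R)$ we have $s\ge\theta/2$, $r\ge c\theta^2$, and $|\nabla s-\nabla s(x_1)|\le C\theta$. So $e\cdot\nabla s\ge c$ there, and
\begin{equation}\label{few}
N(2R)\le2n\epsilon/\theta .
\end{equation}

Let $t_i<R$. The equation $\nabla_{x_i}H=0$ reads
$$
\frac1n\sum_{j\ne i}\frac{x_j-x_i}{|x_j-x_i|^3}+\Bigl(\nabla\varphi-\psi'(s)\nabla s+\frac1n\nabla U^\sigma\Bigr)(x_i)=0 .
$$
The function $y\mapsto(y-x_i)/\max(|y-x_i|,R)^3$ is bounded by $R^{-2}$ and has Lipschitz constant $O(R^{-3})$. By Proposition~\ref{conv} and \eqref{few}, the terms with $t_j\ge2R$ therefore add up to $\nabla U^\mu(x_i)+O(\epsilon\theta^{-12})$. Since $\nabla U^\mu+\nabla\varphi=-\nabla s$ and $\psi'\ge0$, we obtain
$$
\frac1n\sum_{j\ne i,\ t_j<2R}\frac{e\cdot(x_j-x_i)}{|x_j-x_i|^3}=(1+\psi')\,e\cdot\nabla s(x_i)+o(1)\ge c .
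$$
Sum this over the indices with $t_i<t$, where $t\le R$. The forces between these charges cancel, and so
\begin{equation}\label{balance}
c\,n\,N(t)\le\sum_{t_i<t\le t_j<2R}\frac1{(t_j-t_i)^2}.
\end{equation}

Fix an integer $q>2/c_1$, let $R'$ be one of the numbers $R,R/4,\dots,R/4^{q-1}$, and put $N'=N(2R')$. By the weak type inequality for the Hardy--Littlewood maximal function, there is $t\in(R'/2,R')$ such that every interval $[t-a,t+a]$ contains at most $CN'a/R'$ of the numbers $t_j<2R'$, counted with multiplicity. Then the $l$th of these numbers on either side of $t$ is at distance at least $lR'/(CN')$ from $t$. Thus the terms of \eqref{balance} with $t_j<2R'$ add up to at most
$$
C\Bigl(\frac{N'}{R'}\Bigr)^2\sum_{l,l'=1}^n\frac1{(l+l')^2}\le C\Bigl(\frac{N'}{R}\Bigr)^2\log n .
$$
The other terms add up to at most $CN(t)N(2R)R^{-2}=o(n)N(t)$, and can be absorbed in the left side. Using \eqref{few} for one of the factors $N'$, we arrive at
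$$
N(R'/2)\le C\epsilon\,\theta^{-9}\log n\cdot N(2R')\le\epsilon^{1/2}N(2R').
$$
After $q$ steps, $N(2R/4^q)\le n\epsilon^{q/2}<1$. This is impossible, because $t_1=0$. Hence $s(x_i)<\theta$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stray}, $H=n^{-2}\EE_\varphi$ in a neighborhood of $X$, so $X$ is an equilibrium. The same lemma gives (i), since $\dist(x,\Gamma)\le Cs(x)$. Assertions (ii) and (iii) are contained in Proposition~\ref{conv} and \eqref{lower}.
\end{proof}

\section{Critical measures and surfaces of minimal capacity}\label{sec:cap}

\subsection{The surface of Evans and Caffarelli}

Let $\pi:\mathcal R\to\R^3$ be the two-sheeted covering branched along $\A$ on which a loop changes sheets exactly when its linking number with $\A$ is odd. Outside a large ball it splits into an upper and a lower sheet. A function on $\mathcal R$ is \emph{odd} if it changes sign under the covering involution. Its absolute value is then a function on $\R^3$.

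For an odd $q\in C_c^\infty(\mathcal R)$ there is a unique bounded odd function $\GG q$ that tends to zero at infinity and satisfies $\Delta\GG q=4\pi q$ off $\A$. Moreover,
\begin{equation}\label{kato}
|\GG q|\le U^{|q|}.
\end{equation}
Indeed, the values of the minimal Green function of $\mathcal R\setminus\A$ at two points with the same projection add up to at most the Newtonian kernel, which gives existence and \eqref{kato}. Uniqueness holds because the absolute value of an odd harmonic function is subharmonic and $\A$ is polar. By Lemma~\ref{hypo}, $\GG q$ is smooth on $\mathcal R$.

Take a smooth odd function $w_0$ that vanishes near $\A$ and equals $1$ near infinity on the upper sheet, and put $w^*=w_0-\GG(\Delta w_0)/4\pi$. This is the bounded odd harmonic function that tends to $1$ on the upper sheet. Let
$$
\Gamma^*=\pi(\{w^*=0\}).
$$
This compact set contains $\A$, and $1-|w^*|$ is its capacitary potential:
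$$
1-|w^*|=\cp(\Gamma^*)\,U^{\lambda^*},
$$
where $\lambda^*$ is the unit equilibrium measure of $\Gamma^*$. By Dirichlet's principle, $\Gamma^*$ has the least capacity among the compact sets that contain $\A$ and meet every loop with odd linking number. It is the surface of minimal capacity of \cite{Ev,Ca}.

\begin{theorem}\label{plateau}
Let $\A$ be any smooth knot or link.
\begin{enumerate}
\item[(i)] If $\Gamma^*$ is a smooth embedded surface with boundary $\A$, then for all large $n$ the system \eqref{space} has a solution that lies within distance $n^{-c}$ of $\Gamma^*$, and the measures $\frac1n\sum\delta_{x_i}$ of these solutions converge weakly to $\lambda^*$.
\item[(ii)] In every case there are points $b_1,\dots,b_N$, as far from $\A$ as we please, and charges $\rho_l(n)>0$ with $\rho_l(n)/n\to0$, with the following property. For all large $n$ there is an equilibrium of $n$ unit charges in the field of $\sigma+\sum_l\rho_l(n)\delta_{b_l}$, and the measures $\frac1n\sum\delta_{x_i}$ of these equilibria converge weakly to $\lambda^*$.
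\end{enumerate}
\end{theorem}

Fixed charges that vary with $n$, as in (ii), are also admitted in the planar limit theorem of \cite[Section 7]{MR}. Here they serve to remove the singular points of the nodal set.

\subsection{General position}

Fix an open ball $B_0\supset\A$ such that $w^*\ge1/2$ on the upper sheet outside $B_0$. For $b\notin\overline{B_0}$, let $q_b$ be a smooth radial probability density centered at $b$ and supported outside $\overline{B_0}$. We place it on the upper sheet, extend it as an odd function, and put $w_b=\GG q_b$.

\begin{lemma}\label{generic}
There are points $b_1,\dots,b_N\notin\overline{B_0}$ such that for almost every $(\tau_1,\dots,\tau_N)\in\R^N$ the function $W=w^*+\sum\tau_lw_{b_l}$ satisfies $dW\ne0$ at all its zeros in $\pi^{-1}(\overline{B_0})$.
\end{lemma}

\begin{proof}
Let $x\in\pi^{-1}(\overline{B_0})$. If $x\notin\A$, let $\Lambda f=f(x)$. If $x\in\A$, let $\Lambda f$ be the derivative of $f$ at $x$ along a nonzero vector of the $\xi$-plane. We claim that $\Lambda w_b\ne0$ for some $b$.

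Let $\Omega$ be the complement of $\A\cup\pi^{-1}(\pi(x))$ in $\mathcal R$; it is connected. We first find an odd $q\in C_c^\infty(\Omega)$ with $\Lambda\GG q\ne0$. If $x\notin\A$, take $q=\Delta f$, where $f\in C_c^\infty(\mathcal R\setminus\A)$ is odd and equals $1$ near $x$.

If $x\in\A$, start from $\Re(a(t)\xi)$, with $a$ compactly supported and chosen so that $\Lambda$ does not vanish on this function. By \eqref{grushin}, $\LL-\Delta_\xi$ preserves parity and does not lower the degree in $\xi$, while $\Delta_\xi$ maps homogeneous polynomials of degree $m+2$ onto those of degree $m$. So we can add terms of degrees $3,5,\dots$ to obtain a formal solution of $\LL f=0$. Borel's lemma gives an odd $f\in C_c^\infty(\mathcal R)$ with $\Lambda f\ne0$, such that $\Delta f$ vanishes to infinite order on $\A$. Then $\Delta f$ is a limit in $C_c^\infty(\mathcal R)$ of odd functions $q_m\in C_c^\infty(\Omega)$. By \eqref{kato} and Lemma~\ref{hypo}, $\Lambda\GG q_m\to4\pi\Lambda f\ne0$.

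Thus $q\mapsto\Lambda\GG q$ is a nonzero odd distribution on $\Omega$. It annihilates Laplacians of test functions, so it is a harmonic function, and it cannot vanish on an open set. The claim now follows from the mean value property.

By compactness we can choose finitely many points $b_l$ such that the gradients $\nabla_\xi w_{b_l}$ span $\R^2$ at each point of $\A$. Then the functions $w_{b_l}$ have no common zero near $\A$ other than the points of $\A$. After adding finitely many more, they have no common zero in $\pi^{-1}(\overline{B_0})\setminus\A$. So $(\tau,x)\mapsto W(x)$ is a submersion off $\A$, and $(\tau,x)\mapsto\nabla_\xi W(x)\in\R^2$ is a submersion for $x\in\A$. By the transversality theorem, for almost every $\tau$ zero is a regular value of both maps in the variable $x$. Since $\A$ is one-dimensional, the second map then has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plateau}]
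Let $W=w^*+\sum\tau_lw_{b_l}$ with small $\tau_l\ge0$. Then $W>0$ on the upper sheet outside $B_0$, and $|W|$ is subharmonic. Hence
$$
1-|W|=m_\tau\,(U^{\mu_\tau}+\varphi_\tau),\qquad\varphi_\tau=\frac1{m_\tau}\sum_l\tau_lU^{q_{b_l}},
$$
where $m_\tau>0$ and $\mu_\tau$ is a probability measure on $\Gamma_\tau=\pi(\{W=0\})\subset B_0$. In $B_0$ we have $U^{q_b}(x)=1/|x-b|$. As $\tau\to0$ the potentials converge uniformly, so $m_\tau\to\cp(\Gamma^*)$ and $\mu_\tau\to\lambda^*$ weakly.

Suppose that $\Gamma_\tau$ is a smooth surface with boundary $\A$. It has no closed component: otherwise $|W|$ would vanish in the enclosed domain by the maximum principle, and then in all of $B_0$. The total potential equals $(1-|W|)/m_\tau$, and $W$ is smooth. This gives conditions (b) and (c) of Definition~\ref{regular}, and the support of $\mu_\tau$ is all of $\Gamma_\tau$ by Hopf's lemma. So $\mu_\tau$ is a regular $(\A,\varphi_\tau)$-critical measure. For $\tau=0$, Theorem~\ref{main} now yields (i).

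To prove (ii), take $\tau$ as in Lemma~\ref{generic}. Near a point of $\A$, after a rotation, the zero set of the odd function $W$ is a graph $\xi_1=\xi_2\,a(\xi_2^2,t)$ with smooth $a$. Its projection is $\zeta=\lambda(a(\lambda,t)+i)^2$, $\lambda\ge0$. Thus $\Gamma_\tau$ is a smooth surface with boundary $\A$, and Theorem~\ref{main} applies to $\mu_\tau$. Choose a sequence of such vectors $\tau$ with positive entries and tending to zero, and let $\tau=\tau(n)$ run through it sufficiently slowly. Then (ii) holds with $\rho_l(n)=n\tau_l/m_\tau$.
\end{proof}

\subsection{Further remarks}

Several questions remain open. We have not shown that the additional charges in Theorem~\ref{plateau}(ii) can be dispensed with when $\Gamma^*$ is singular. The obstacle is visible in \eqref{eigen}: near a conical point of the nodal set, $\kappa_1$ or $\kappa_2$ can be smaller than $-1$, and then $M$ is indefinite. Surfaces with free edges or triple junctions, which correspond to the zeros of the quadratic differential in the plane, are not covered by Definition~\ref{regular}.

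We also do not claim that \emph{every} sequence of equilibria converges to a measure with the $S$-property. In the plane that direction rests on the boundedness of $(h(x)-h(y))/(x-y)$ for Lipschitz $h$. In space the corresponding kernel is as singular as $K$ itself, so the energy of nearby pairs may survive in the limit. For the equilibria constructed here this is ruled out by Lemma~\ref{holes}.

\end{document}
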